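\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\CS}{\mathcal{C}_{\mathsf S}}
\newcommand{\RI}{\mathcal{R}_{\mathsf I}}
\newcommand{\RD}{\mathcal{R}_{\mathsf D}}
\newcommand{\hY}{\hat Y}

\begin{document}

\title{Cooperative Broadcast Channels with a Confidential Message: A Larger Inner Bound and New Capacity Results}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A common, a confidential and a private message are sent over a broadcast channel (BC) whose first receiver can help the second over a rate-limited link. Goldfeld, Kramer, Permuter and Cuff gave an inner bound on the strong secrecy-capacity region in which the link carries only decoded message bits. They proved it tight for semi-deterministic and physically degraded BCs. We enlarge the bound by letting the link also carry a description of the first receiver's output and decoded codeword. The new bound is tight, for all three messages and every link rate, on two further families. One consists of the parallel layered erasure BCs, with arbitrary correlation between the two receivers' erasures and with the erasure states known to the second receiver. The other consists of the multi-antenna Gaussian BCs in which some combination of the outputs is noiseless. For every remaining Gaussian BC, whatever the noise correlation, the bound is within two bits per transmit antenna of capacity for each message. The earlier bound can lose a factor of two on the erasure family, and its gap on Gaussian BCs is unbounded.
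\end{abstract}

\section{Introduction}

A receiver that holds a secret and also helps its neighbour faces a conflict: everything it forwards is seen by the party from whom the secret must be kept. Goldfeld, Kramer, Permuter and Cuff \cite{GKPC} modeled this conflict by a broadcast channel (BC) with a one-sided link from Receiver~1 to Receiver~2. The message $M_0$ is for both receivers, $M_2$ is for Receiver~2, and $M_1$ is for Receiver~1 and must remain hidden from Receiver~2. The model extends the wiretap channel \cite{Wyner} and the BC with confidential messages \cite{CK}.

The main theorem of \cite{GKPC} is an inner bound based on a Marton code. Receiver~1 decodes $M_0$ and a part of $M_2$, and forwards a bin index of what it decoded. The bound is tight for semi-deterministic (SD) and physically degraded (PD) BCs. It depends only on the two marginal channels, so it gains nothing from the way the outputs complement each other.

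Compress-and-forward \cite{CEG} and hash-and-forward \cite{Kim} do exploit the joint law of the outputs. Without secrecy, compression at cooperating decoders was studied in \cite{DS,FY}, and conditions for the optimality of decode-and-forward were given in \cite{Steinberg,LSW}. Relays with perfectly correlated Gaussian noises are treated in \cite{GDY}. With secrecy, the closest work is that of Ekrem and Ulukus \cite{EU}. They combined Marton coding with compression, and proposed that the relay remove its decoded codeword before compressing so as to limit leakage. Their scheme has no common layer. Without cooperation, the multi-antenna Gaussian problem was solved by Goldfeld and Permuter \cite{GP}. To our knowledge, the SD and PD classes are the only ones for which the whole cooperative region has been determined at all link rates.

We add a description of the kind proposed in \cite{EU} to the three-layer code of \cite{GKPC}. The resulting inner bound (Theorem~\ref{T:inner}) contains that of \cite{GKPC} for every BC. Our main results say that it is optimal, or nearly so, on channels where the earlier bound is not.

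First, we determine the secrecy-capacity region of parallel layered erasure BCs (Theorem~\ref{T:erasure}). The layered model was introduced by Tse and Yates \cite{TY} as a counterpart of the fading Gaussian BC. Either receiver may be the stronger one on any layer. The difficulty lies in the converse. Secrecy forces some layers to carry fresh randomness, and decodability forces some layers to be predictable to Receiver~1, but these need not be the same layers. We match them by a queueing recursion, which selects an auxiliary receiver lying between the two real ones. Auxiliary receivers were developed in \cite{GN}, and the entropy functions we use are those of the area theorem \cite{AKB}.

Second, we treat multi-antenna Gaussian BCs with arbitrarily correlated noises (Theorem~\ref{T:gauss}). Here Receiver~1 subtracts from its output a particular linear function of its codeword. The remainder is a noisy function of what Receiver~2 will know anyway, so forwarding it leaks nothing. If some combination of the outputs is noiseless, this achieves capacity: every bit of the link increases $R_2$ by one bit, even when $M_1$ is sent at the wiretap capacity. In all other cases it achieves capacity to within two bits per transmit antenna.

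We do not determine the region for all BCs. That problem contains the primitive relay channel, whose capacity is open. Moreover, Marton's bound is now known to be suboptimal even without secrecy and cooperation \cite{HLL}.

Section~\ref{S:not} fixes notation and Section~\ref{S:lem} states two lemmas. Section~\ref{S:res} defines the problem and gives the results, and Section~\ref{S:comp} compares them with the earlier bound. The proofs are in Section~\ref{S:proofs}, and Section~\ref{S:sum} concludes.

\section{Notations and Preliminary Definitions}\label{S:not}

Logarithms are to base two, and $[x]^+=\max\{x,0\}$. For vectors, $\ip{p}{q}=\sum_\ell p_\ell q_\ell$, while $\le$, $\wedge$ (minimum), $\vee$ (maximum) and $[\,\cdot\,]^+$ act entrywise. For matrices, $\preceq$ is the positive semidefinite order and $|\cdot|$ is the determinant. Alphabets are finite except in the Gaussian setting. We use the Slepian--Wolf theorem, the Wyner--Ziv theorem and the standard typicality lemmas as presented in \cite[Chs.~2, 10, 11]{EGK}.

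\begin{definition}[Layers and Profiles]
A \emph{layer set} $\mathcal L$ is a finite set partitioned into chains. The layers of chain $k$ are numbered $1,\dots,q_k$ from the top. A \emph{profile} is a vector $p\in[0,1]^{\mathcal L}$ that is nonincreasing along every chain.
\end{definition}

\section{Two Lemmas on Partial Observations}\label{S:lem}

The first lemma serves the direct part. Consider a probability mass function (PMF) of the form
\begin{equation}\label{E:pmf}
Q_{U_0,U_1,U_2,X}\,W_{Y_1,Y_2|X}\,Q_{\hY|U_0,U_1,Y_1},
\end{equation}
and define
\begin{equation}\label{E:GD}
Y_+=(Y_2,\hY),\qquad
\Gamma=I(U_1;Y_1|U_0)-I(U_1;U_2,Y_+|U_0),\qquad
\Delta=I(\hY;U_1,Y_1|U_0,Y_2).
\end{equation}
The lemma says that a Wyner--Ziv description is as useful as $\hY$ and reveals no more than $\hY$.

\begin{lemma}[Description]\label{L:WZ}
Let $(U_0^n,U_1^n,U_2^n,Y_1^n,Y_2^n)$ be i.i.d.\ according to \eqref{E:pmf}, and let $\eta>0$. For all large $n$ there is a function $J=\psi(U_0^n,U_1^n,Y_1^n)$, taking at most $2^{n(\Delta+\eta)}$ values, such that
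\begin{align}
H(U_2^n|U_0^n,Y_2^n,J)&\le n\big(H(U_2|U_0,Y_+)+\eta\big),\label{E:WZ1}\\
H(U_1^n|U_0^n,U_2^n,Y_2^n,J)&\ge n\big(H(U_1|U_0,U_2,Y_+)-\eta\big).\label{E:WZ2}
\end{align}
\end{lemma}

The second lemma serves the converse. Let $\mathbf X=(X_{i,\ell})_{1\le i\le n,\,\ell\in\mathcal L}$ be random bits, jointly distributed with a discrete variable $C$. A \emph{cell} $(i,k)$ consists of the bits of chain $k$ at time $i$. Let $\Theta=(\Theta_{i,k})$ be i.i.d.\ uniform on $[0,1]$ and independent of $(\mathbf X,C)$. A profile $p$ \emph{reveals} the bit $X_{i,\ell}$ of cell $(i,k)$ if $\Theta_{i,k}<p_\ell$.

Write $\mathbf X(p)$ for the revealed bits, $\mathbf X^{\setminus(i,k)}(p)$ for those outside cell $(i,k)$, and $X_{i,<\ell}$ for the bits above $X_{i,\ell}$ in its cell. For $\ell$ in chain $k$, define
\begin{equation}
f_C(p)=\frac1nH\big(\mathbf X(p)\big|C,\Theta\big),\qquad
e_C(p)_\ell=\frac1n\sum_{i=1}^nH\big(X_{i,\ell}\big|X_{i,<\ell},\mathbf X^{\setminus(i,k)}(p),C,\Theta\big).
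\end{equation}
The entries of $e_C(p)$ lie in $[0,1]$. They do not increase when $p$ grows or when $C$ is enlarged.

\begin{lemma}[Entropy Increments]\label{L:inc}
For profiles $p\le p'$,
\begin{equation}
\ip{p'-p}{e_C(p')}\le f_C(p')-f_C(p)\le\ip{p'-p}{e_C(p)}.
\end{equation}
\end{lemma}

Both lemmas are proved in Section~\ref{S:plem}.

\section{Cooperative Broadcast Channels with One Confidential Message}\label{S:res}

\subsection{Problem Definition}

The model is that of \cite{GKPC}. The channel $W_{Y_1,Y_2|X}$ is memoryless. The messages $M_j$, $j=0,1,2$, are independent and uniform over $[1:2^{nR_j}]$, and a stochastic encoder maps them to $X^n$. Receiver~1 estimates $(M_0,M_1)$ from $Y_1^n$ and sends a function $M_{12}\in[1:2^{nR_{12}}]$ of $Y_1^n$ over the link. Receiver~2 estimates $(M_0,M_2)$ from $(M_{12},Y_2^n)$.

\begin{definition}[Secrecy-Capacity Region]
A tuple $(R_{12},R_0,R_1,R_2)\in\mathbb R_+^4$ is achievable if, along some sequence of codes with $n\to\infty$, the average error probability and the leakage $I(M_1;M_{12},Y_2^n)$ tend to zero. The strong secrecy-capacity region $\CS$ is the closure of the set of achievable tuples.
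\end{definition}

By Fano's inequality, every such sequence of codes satisfies
\begin{equation}\label{E:leak}
I(M_1;M_0,M_2,Y_2^n)\le I(M_1;M_{12},Y_2^n)+H(M_0,M_2|M_{12},Y_2^n)=o(n).
\end{equation}

\subsection{Strong Secrecy-Capacity Bounds and Results}

Let $\RD$ be the closure of the set of tuples in $\mathbb R_+^4$ that, for some PMF \eqref{E:pmf}, satisfy $R_{12}\ge\Delta$ and
\begin{subequations}\label{E:inner}
\begin{align}
R_1&\le\Gamma\label{E:ia}\\
R_0+R_1&\le\Gamma+I(U_0;Y_1)\label{E:ib}\\
R_0+R_2&\le I(U_0;Y_2)+I(U_2;Y_+|U_0)+R_{12}-\Delta\label{E:ic}\\
R_0+R_1+R_2&\le\Gamma+I(U_0;Y_1)+I(U_2;Y_+|U_0).\label{E:id}
\end{align}
\end{subequations}
Let $\RI$ be defined in the same way with $\hY$ restricted to be constant. This is the region of \cite{GKPC}, and \cite[Theorem~1]{GKPC} states that
\begin{equation}\label{E:old}
\RI\subseteq\CS\quad\text{for every BC with finite alphabets.}
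\end{equation}

\begin{theorem}[Inner Bound]\label{T:inner}
For every BC with finite alphabets, $\RI\subseteq\RD\subseteq\CS$.
\end{theorem}

The proof is in Section~\ref{S:pinner}. It follows that $\RD$ is tight for SD and PD BCs. The compression constraint in \cite{EU} is conditioned on the codeword decoded by Receiver~1. In $\Delta$, the dependence of $\hY$ on that codeword is charged to the link, because Receiver~2 does not know it.

\begin{definition}[Parallel Layered Erasure BC]
The input is $X\in\{0,1\}^{\mathcal L}$. Each chain $k$ has a pair of depths $(D_{1,k},D_{2,k})\in\{0,\dots,q_k\}^2$ with an arbitrary joint PMF. These pairs are independent of each other and of the input. Receiver $j$ observes $D_j=(D_{j,k})_k$ and the top $D_{j,k}$ bits of each chain $k$. Receiver~2 also observes $D_1$. For layer $\ell$ of chain $k$, set
\[
\alpha_\ell=\mathbb P(D_{1,k}\ge\ell),\qquad
\beta_\ell=\mathbb P(D_{2,k}\ge\ell),\qquad
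\gamma_\ell=\mathbb P(D_{1,k}\vee D_{2,k}\ge\ell).
\]
\end{definition}

\begin{theorem}[Layered Erasure Secrecy-Capacity]\label{T:erasure}
For every parallel layered erasure BC, $\CS=\RD$. This region is the set of tuples in $\mathbb R_+^4$ satisfying
\begin{subequations}\label{E:er}
\begin{align}
R_1&\le\ip{[\alpha-\beta]^+}{\tau}\label{E:ea}\\
R_0&\le\ip{\alpha}{\sigma}\label{E:eb}\\
R_0+R_2&\le\ip{\beta}{\sigma+\pi}+R_{12}\label{E:ec}\\
R_0+R_2&\le\ip{\alpha}{\sigma}+\ip{\beta}{\pi}+\min\big\{R_{12},\ip{\gamma-\beta}{\pi}\big\}\label{E:ed}
\end{align}
\end{subequations}
for some $\sigma,\tau,\pi\in[0,1]^{\mathcal L}$ with $\sigma_\ell+\tau_\ell+\pi_\ell=1$ for all $\ell$.
\end{theorem}

The numbers $\sigma_\ell$, $\tau_\ell$ and $\pi_\ell$ are the fractions of time in which layer $\ell$ carries the common, the confidential and the private codeword, respectively. The proof is in Section~\ref{S:per}.

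\begin{remark}[Knowledge of the Depths]
Suppose Receiver~2 does not observe $D_1$. The converse still holds. Including $D_1$ in $\hY$ achieves \eqref{E:er} with an additional link rate $H(D_1|D_2)$. Hence \eqref{E:er} remains the exact region when $R_{12}\ge H(D_1|D_2)+\sum_\ell\gamma_\ell$.
\end{remark}

A \emph{Gaussian BC} has input $X\in\mathbb R^t$ and outputs
\[
Y_j=H_jX+Z_j,\qquad Z_j\sim\mathcal N(0,I),\qquad j=1,2.
\]
The noises are jointly Gaussian with an arbitrary cross-covariance $\Sigma=\mathbb E[Z_1Z_2^\top]$. The input obeys $\frac1n\sum_i\mathbb E[X_iX_i^\top]\preceq K$, where $K\succ0$. Define
\begin{equation}\label{E:innov}
G=H_1-\Sigma H_2,\qquad Z'=Z_1-\Sigma Z_2,\qquad\text{so that}\qquad Y_1-\Sigma Y_2=GX+Z'.
\end{equation}
The noise $Z'$ is independent of $Z_2$. Let $\varphi_j(M)=\frac12\log|I+H_jMH_j^\top|$, and let $C_{12}=I(X;Y_1,Y_2)$ for $X\sim\mathcal N(0,K)$. Then $C_{12}=\infty$ exactly when there is a \emph{noiseless direction}, that is, a vector $c$ with $c^\top Z'=0$ almost surely and $c^\top G\ne0$.

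Let $\mathcal O$ be the set of tuples in $\mathbb R_+^4$ that, for some $0\preceq K_1\preceq K_2\preceq K$, satisfy
\begin{subequations}\label{E:O}
\begin{align}
R_1&\le\varphi_1(K_1)-\varphi_2(K_1)\label{E:oa}\\
R_0&\le\varphi_1(K)-\varphi_1(K_2)\label{E:ob}\\
R_0+R_2&\le\varphi_2(K_2)-\varphi_2(K_1)+\min_{j=1,2}\{\varphi_j(K)-\varphi_j(K_2)\}+R_{12}\label{E:oc}\\
R_0+R_1+R_2&\le C_{12}.\label{E:od}
\end{align}
\end{subequations}

\begin{theorem}[Gaussian Secrecy-Capacity]\label{T:gauss}
Every Gaussian BC satisfies $\CS\subseteq\mathcal O$. Moreover:
\begin{enumerate}
\item If there is a noiseless direction, then $\CS=\mathcal O$.
\item Otherwise, $(R_{12},R_0,R_1,R_2)\in\mathcal O$ implies
\[
\big(R_{12},[R_0-2t]^+,[R_1-2t]^+,[R_2-2t]^+\big)\in\CS.
\]
\end{enumerate}
In both cases the rates are obtained from \eqref{E:inner} with Gaussian auxiliaries.
\end{theorem}

The proof is in Sections~\ref{S:pgc} and~\ref{S:pgd}.

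\section{Forwarding Only Decoded Messages is Sub-Optimal}\label{S:comp}

\subsection{Layered Erasure Broadcast Channels}

\begin{proposition}[Tightness of the Earlier Bound]\label{P:old}
For a parallel layered erasure BC, $\RI=\CS$ if and only if $\gamma=\alpha\vee\beta$.
\end{proposition}

\begin{IEEEproof}
Let $\hY$ be constant and put $U=(U_0,U_1)$. We have
\[
I(U_2;Y_2|U_0)-I(U_1;U_2|U_0)\le I(X;Y_2|U).
\]
Thus \eqref{E:id} and Lemma~\ref{L:inc} with $n=1$ show that every point of $\RI$ satisfies
\[
R_0+R_1+R_2\le f_\emptyset(\alpha)-f_U(\alpha)+f_U(\beta)
\le f_\emptyset(\alpha)+f_U(\alpha\vee\beta)-f_U(\alpha)\le\sum_\ell(\alpha_\ell\vee\beta_\ell).
\]
Theorem~\ref{T:erasure} achieves $R_2=\sum_\ell\gamma_\ell$ for large $R_{12}$. Since $\gamma\ge\alpha\vee\beta$, the condition is necessary.

Conversely, let $\gamma=\alpha\vee\beta$. On each layer with $\alpha_\ell>\beta_\ell$, move the mass $\pi_\ell$ to $\sigma_\ell$. No bound in \eqref{E:er} decreases, and now $\ip{\gamma-\beta}{\pi}=0$. The scheme of Section~\ref{S:per} then uses a constant $\hY$.
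\end{IEEEproof}

For a single layer with $\alpha>\beta$ and $R_0=0$, the capacity region is the union over $\tau\in[0,1]$ of
\[
R_1\le\tau(\alpha-\beta),\qquad R_2\le\min\{(1-\tau)\beta+R_{12},\,(1-\tau)\gamma\}.
\]
If instead exactly one receiver sees the bit, each with probability $\frac12$, then $R_{12}=\frac12$ achieves $R_2=1$. The region $\RI$ allows only $R_2\le\frac12$.

\subsection{Gaussian Broadcast Channels}

Let $Y_j=X+Z_j$ be scalar, with power $P$, noise variances $N_1<N_2$ and noise correlation coefficient $\rho$. Let $R_0=0$ and $\mathsf C(x)=\frac12\log(1+x)$.

The PD channel solved in \cite{GKPC} has $\rho=\sqrt{N_1/N_2}$. Since $\RI$ does not depend on $\rho$, it always lies inside the capacity region of that PD channel. There $R_1+R_2\le\mathsf C(P/N_1)$, and the largest value of $R_1$ forces $R_2=0$.

For $|\rho|=1$, Theorem~\ref{T:gauss} gives the exact region as the union over $a\in[0,1]$ of
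\[
R_1\le\mathsf C\Big(\frac{aP}{N_1}\Big)-\mathsf C\Big(\frac{aP}{N_2}\Big),\qquad
R_2\le\mathsf C\Big(\frac{(1-a)P}{aP+N_2}\Big)+R_{12}.
\]
So the largest $R_1$ is compatible with $R_2=R_{12}$, for every $R_{12}$. The gap of $\RI$ is also unbounded over $|\rho|<1$, because $C_{12}\to\infty$ as $|\rho|\to1$.

\section{Proofs}\label{S:proofs}

\subsection{Proofs of Lemmas \ref{L:WZ} and \ref{L:inc}}\label{S:plem}

For Lemma~\ref{L:WZ}, let $B=(U_0,Y_2)$. Apply Wyner--Ziv coding at rate $\Delta+\eta/3$ to the source $(U_0,U_1,Y_1)$ with side information $B$. The chain $\hY-(U_0,U_1,Y_1)-(U_2,Y_2)$ is Markov. Hence, with probability tending to one, the sequence reconstructed from $(J,B^n)$ is jointly typical with all five sequences.

Count conditionally typical sequences, with a small enough typicality parameter. Each of the entropies
\[
H(U_2^n|B^n,J),\qquad H(U_1^n|U_2^n,B^n,J),\qquad H(Y_1^n|U_1^n,U_2^n,B^n,J)
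\]
then exceeds $n$ times its single-letter counterpart, with $\hY$ in place of $J$, by at most $n\eta/3$. This gives \eqref{E:WZ1}. The Markov chain also gives $\Delta=I(\hY;U_1,U_2,Y_1|B)$, so the sum of the three entropies is at least
\[
nH(U_1,U_2,Y_1|B)-n(\Delta+\eta/3)=nH(U_1,U_2,Y_1|B,\hY)-n\eta/3.
\]
Subtracting the upper bounds on the first and third entropies gives \eqref{E:WZ2}.

For Lemma~\ref{L:inc}, fix $\Theta$. Expand the entropy of the bits revealed by $p'$ but not by $p$ using the chain rule, cell by cell and from the top of each cell. The bit $X_{i,\ell}$ appears when $p_\ell\le\Theta_{i,k}<p'_\ell$. Inside its cell it is then conditioned on exactly $X_{i,<\ell}$. Outside its cell it is conditioned on a set of bits lying between $\mathbf X^{\setminus(i,k)}(p)$ and $\mathbf X^{\setminus(i,k)}(p')$. The conditional entropies for these two extreme sets do not depend on $\Theta_{i,k}$. Averaging over $\Theta$ gives both inequalities.

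\subsection{Proof of Theorem \ref{T:inner}}\label{S:pinner}

The first inclusion holds by definition. For the second, we create a channel on blocks in which Receiver~2 has a better output, and apply \eqref{E:old} to it.

\begin{lemma}[Lifting]\label{L:lift}
Let $(T,V_0,V_1,V_2,X^n)$ be finite random variables, and send $X^n$ through the channel. Let $\tilde J\in\mathcal J$ be a function of $(T,Y_1^n)$, with $\log|\mathcal J|\le nR_{12}$. Put $\tilde Y=(Y_2^n,\tilde J)$ and
\[
\tilde\Gamma=\big[I(V_1;Y_1^n|V_0,T)-I(V_1;V_2,\tilde Y|V_0,T)\big]^+.
\]
Then $(R_{12},R_0,R_1,R_2)\in\CS$ whenever
\begin{subequations}\label{E:lift}
\begin{align}
nR_1&\le\tilde\Gamma\\
n(R_0+R_1)&\le\tilde\Gamma+I(V_0;Y_1^n|T)\\
n(R_0+R_2)&\le I(V_0,V_2;\tilde Y|T)+nR_{12}-\log|\mathcal J|\\
n(R_0+R_1+R_2)&\le\tilde\Gamma+I(V_0;Y_1^n|T)+I(V_2;\tilde Y|V_0,T).
\end{align}
\end{subequations}
\end{lemma}

\begin{IEEEproof}
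If the difference defining $\tilde\Gamma$ is negative, replace $V_1$ by a constant. For constant $T$, apply \eqref{E:old} to the BC $X^n\to(Y_1^n,\tilde Y)$ with link rate $nR_{12}-\log|\mathcal J|$. Receiver~1 realizes this BC by sending $\tilde J$ for each block.

If $T$ has a rational PMF, concatenate independent blocks in which the values of $T$ occur in the right proportions, and use the constant case. The general case follows by continuity, since $\CS$ is closed.
\end{IEEEproof}

Fix a PMF \eqref{E:pmf} and a tuple satisfying \eqref{E:inner}. Because $\CS$ is closed, we may assume $R_{12}>\Delta$. Appending an independent uniform variable to $U_0$ changes nothing in \eqref{E:inner}, so we may also assume $H(U_0|Y_1)\ge\Gamma$. Define the nonnegative numbers
\[
r_0=H(U_0|Y_1)-(\Gamma-R_1),\qquad
r_1=H(U_1|U_0,Y_1)+(\Gamma-R_1)=H(U_1|U_0,U_2,Y_+)-R_1.
\]
Below, $\delta$ denotes any quantity that vanishes when $n\to\infty$ and then $\eta\to0$.

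\textbf{Binning:} We use random binning in the manner of \cite{YAG}. Draw $(U_0^n,U_1^n,U_2^n,X^n)$ i.i.d. Let $F_0$ be a bin index of $U_0^n$ of rate $r_0+\eta$, and let $F_1$ be a bin index of $(U_0^n,U_1^n)$ of rate $r_1+\eta$. Put $T=(F_0,F_1)$. Some choice of the bins has the following three properties.
\begin{enumerate}
\item $(U_0^n,U_1^n)$ can be recovered from $(T,Y_1^n)$ with error probability at most $\delta$.
\item $I(F_1;U_0^n,U_2^n)\le n\delta$.
\item $H(U_0^n|Y_2^n,F_0)\le n\big([H(U_0|Y_2)-r_0]^++\delta\big)$.
\end{enumerate}

To see this, choose the bins independently and uniformly. Property~1 holds on average by Slepian--Wolf decoding, since $r_1\ge H(U_1|U_0,Y_1)$ and $r_0+r_1=H(U_0,U_1|Y_1)$. For Property~2, Jensen's inequality shows that the average of $H(F_1|U_0^n,U_2^n)$ is at least
\[
-\mathbb E\log\Big(Q^n_{U_1|U_0,U_2}(U_1^n|U_0^n,U_2^n)+2^{-n(r_1+\eta)}\Big)\ge n(r_1-\delta).
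\]
The last step uses $r_1\le H(U_1|U_0,U_2)$ and the law of large numbers.

For Property~3, add an independent bin index $F'$ of $U_0^n$ of rate $[H(U_0|Y_2)-r_0]^+$. Slepian--Wolf decoding and Fano's inequality give $H(U_0^n|Y_2^n,F_0,F')\le n\delta$ on average. We have thus bounded the means of three nonnegative quantities, so one choice of bins makes all three small.

\textbf{Cooperation:} Take $J=\psi(U_0^n,U_1^n,Y_1^n)$ from Lemma~\ref{L:WZ}. Receiver~1 forms $\tilde J$ by applying $\psi$ to $Y_1^n$ and its estimate of $(U_0^n,U_1^n)$. Thus $\tilde J$ is a function of $(T,Y_1^n)$. By Property~1 and Fano's inequality, replacing $J$ by $\tilde J$ in a conditional entropy changes it by at most $n\delta$.

\textbf{Rate Analysis:} Apply Lemma~\ref{L:lift} with $V_j=U_j^n$. Property~2 gives
\[
H(U_0^n|T)\ge n(H(U_0)-r_0-\delta),\qquad H(U_2^n|U_0^n,T)\ge n(H(U_2|U_0)-\delta).
\]
Note that $H(U_0)-r_0=I(U_0;Y_1)+\Gamma-R_1$. Therefore
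\begin{align*}
\tfrac1n\tilde\Gamma&\overset{(a)}\ge H(U_1|U_0,U_2,Y_+)-r_1-\delta=R_1-\delta\\
\tfrac1nI(V_0;Y_1^n|T)&\overset{(b)}\ge I(U_0;Y_1)+\Gamma-R_1-\delta\\
\tfrac1nI(V_0;Y_2^n|T)&\overset{(c)}\ge\min\big\{I(U_0;Y_1)+\Gamma-R_1,\ I(U_0;Y_2)\big\}-\delta\\
\tfrac1nI(V_2;\tilde Y|V_0,T)&\overset{(d)}\ge I(U_2;Y_+|U_0)-\delta
\end{align*}
where:\\
(a) uses \eqref{E:WZ2}, Property~1, the rate of $F_1$, and the fact that $F_0$ is a function of $U_0^n$;\\
(b) uses Property~1;\\
(c) uses Property~3;\\
(d) uses \eqref{E:WZ1}.

Also $\frac1n\log|\mathcal J|\le\Delta+\eta$. Hence \eqref{E:inner} implies \eqref{E:lift} up to $n\delta$. For the third inequality in \eqref{E:lift}, the two terms of the minimum in (c) are covered by \eqref{E:id} and \eqref{E:ic}, respectively. The right-hand sides in \eqref{E:lift} are nonnegative, so the rates $[R_j-\delta]^+$ satisfy \eqref{E:lift} exactly. Letting $\delta\to0$ completes the proof.

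\subsection{Proof of Theorem \ref{T:erasure}}\label{S:per}

Call a layer \emph{strong} if $\alpha_\ell>\beta_\ell$, and \emph{weak} otherwise.

\textbf{Achievability:} We may assume $\tau_\ell=0$ on weak layers, since moving that mass to $\sigma_\ell$ decreases no bound. Let $X$ be uniform. Independently of $X$, label each layer common, confidential or private with probabilities $\sigma_\ell,\tau_\ell,\pi_\ell$. Mark each private layer with probability $\kappa$.

Let $U_0$ consist of the labels, the marks and the common bits. Let $U_1$ be the confidential bits and $U_2$ the private bits. Let $\hY$ be the marked bits that Receiver~1 observes. A bit of layer $\ell$ is seen by Receiver~1 and missed by Receiver~2 with probability $\gamma_\ell-\beta_\ell$. Hence
\begin{gather*}
\Gamma=\ip{\alpha-\beta}{\tau},\qquad I(U_0;Y_1)=\ip\alpha\sigma,\qquad I(U_0;Y_2)=\ip\beta\sigma,\\
\Delta=\kappa\ip{\gamma-\beta}\pi,\qquad I(U_2;Y_+|U_0)=\ip\beta\pi+\Delta.
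\end{gather*}
Choose $\kappa$ so that $\Delta=\min\{R_{12},\ip{\gamma-\beta}\pi\}$. Then \eqref{E:er} implies \eqref{E:inner}.

\textbf{Converse:} Fix a sequence of codes for an achievable tuple, and use the notation of Section~\ref{S:lem} with $\mathbf X=X^n$. Subscripts list the messages in the conditioning, so that $f_{02}=f_{(M_0,M_2)}$. We write $\lesssim$ and $\gtrsim$ for inequalities that hold up to a term vanishing with $n$.

Given the depths, the observations $Y_1^n$, $Y_2^n$ and $(Y_1^n,Y_2^n)$ are distributed as $\mathbf X(\alpha)$, $\mathbf X(\beta)$ and $\mathbf X(\gamma)$ are given $\Theta$. Let $|p|=\sum_\ell p_\ell$, so that $f_\emptyset(p)\le|p|$. Fano's inequality gives
\begin{subequations}
\begin{align}
R_0&\lesssim|\alpha|-f_0(\alpha)\label{E:F1}\\
R_0+R_2&\lesssim|\beta|-f_{02}(\beta)+R_{12}\label{E:F2}\\
R_2&\lesssim f_0(\beta)-f_{02}(\beta)+R_{12}\label{E:F3}\\
R_2&\lesssim f_0(\gamma)-f_{02}(\gamma).\label{E:F4}
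\end{align}
\end{subequations}
Define
\begin{align*}
d(p)&=f_0(p)-f_{01}(p)=\tfrac1nI(M_1;\mathbf X(p)|M_0,\Theta),\\
d'(p)&=f_{02}(p)-f_{012}(p)=\tfrac1nI(M_1;\mathbf X(p)|M_0,M_2,\Theta).
\end{align*}
Both functions are nondecreasing, and $0\le d\le d'\le R_1$ because the messages are independent. Reliability and \eqref{E:leak} give
\begin{equation}\label{E:dd}
d(\alpha)\gtrsim R_1,\qquad d'(\beta)\lesssim0.
\end{equation}

Let $m=\alpha\wedge\beta$, which is a profile. Define vectors $\pi$, $x$ and $s$ by
\begin{align*}
\pi_\ell&=e_{01}(\alpha)_\ell,& x_\ell&=e_{02}(m)_\ell,& s_\ell&=e_0(m)_\ell-\pi_\ell&&\text{on strong layers},\\
\pi_\ell&=e_{01}(m)_\ell,& x_\ell&=0,& s_\ell&=0&&\text{on weak layers}.
\end{align*}
By monotonicity, $s\ge0$, $\pi\ge e_{01}(\alpha)$ and $s+\pi\le e_0(m)$.

\emph{Step 1: An intermediate receiver.} Let $p$ be any profile with $m\le p\le\alpha$. The vectors $p-m$ and $\alpha-p$ vanish on weak layers. We have
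\begin{align}
R_1&\overset{(a)}\lesssim\big[d'(p)-d'(m)\big]+\big[d(\alpha)-d(p)\big]\notag\\
&\overset{(b)}\le\big[f_{02}(p)-f_{02}(m)\big]+\big[f_0(\alpha)-f_0(p)\big]-\big[f_{01}(\alpha)-f_{01}(p)\big]\notag\\
&\overset{(c)}\le\ip{p-m}{x}+\ip{\alpha-p}{s}\label{E:mid}
\end{align}
where:\\
(a) uses \eqref{E:dd}, $d\le d'$ and $m\le\beta$;\\
(b) holds because $f_{012}$ is nondecreasing;\\
(c) uses Lemma~\ref{L:inc} and $e_0(p)\le e_0(m)$.

\emph{Step 2: The queue.} Along each chain, regard $x_\ell$ as arrivals and $s_\ell$ as service. Starting from $w_0=0$, define the departures and the backlog by
\[
\tau_\ell=\min\{s_\ell,\ w_{\ell-1}+x_\ell\},\qquad w_\ell=w_{\ell-1}+x_\ell-\tau_\ell\ge0.
\]
Then $0\le\tau\le s$, and $\tau_\ell=s_\ell$ whenever $w_\ell>0$. Summation by parts, with $\beta_{q_k+1}=0$, gives
\[
\sum_\ell\beta_\ell(x_\ell-\tau_\ell)=\sum_\ell(\beta_\ell-\beta_{\ell+1})w_\ell\ge0
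\]
on each chain. Since $x$ is supported on strong layers, where $m=\beta$, we obtain
\begin{equation}\label{E:q1}
\ip\beta\tau\le\ip mx.
\end{equation}

We now choose $p$. Fix a chain and $\theta\in[0,1]$. Let $N_m(\theta)\le N_\alpha(\theta)$ be the numbers of its layers with $m_\ell>\theta$ and with $\alpha_\ell>\theta$. Set
\[
N(\theta)=\max\Big\{N_m(\theta),\ \max\{0\le\ell\le N_\alpha(\theta):w_\ell=0\}\Big\}.
\]
Let $p_\ell$ be the Lebesgue measure of $\{\theta:N(\theta)\ge\ell\}$. This defines a profile with $m\le p\le\alpha$.

For $N(\theta)<\ell\le N_\alpha(\theta)$ we have $w_\ell>0$, so $s_\ell=\tau_\ell$. If $N(\theta)>N_m(\theta)$, then $w_{N(\theta)}=0$, and therefore
\[
\sum_{N_m(\theta)<\ell\le N(\theta)}(x_\ell-\tau_\ell)=-w_{N_m(\theta)}\le0.
\]
In all cases,
\[
\sum_{N_m(\theta)<\ell\le N(\theta)}x_\ell+\sum_{N(\theta)<\ell\le N_\alpha(\theta)}s_\ell
\le\sum_{N_m(\theta)<\ell\le N_\alpha(\theta)}\tau_\ell.
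\]
Integrate over $\theta$ and sum over the chains. With \eqref{E:mid}, this gives $R_1\lesssim\ip{\alpha-m}\tau$.

If the right-hand side exceeds $R_1$, scale $\tau$ down until equality holds. This preserves \eqref{E:q1} and $\tau\le s$, and now
\begin{equation}\label{E:q2}
\ip{\alpha-m}\tau\le R_1\lesssim\ip{\alpha-m}\tau.
\end{equation}
Since $\tau+\pi\le e_0(m)\le1$, the vector $\sigma=1-\tau-\pi$ is nonnegative. The second inequality in \eqref{E:q2} is \eqref{E:ea}.

\emph{Step 3: The remaining bounds.} The vector $\tau$ is supported on strong layers, so $\ip{\alpha-m}\tau+\ip\beta\tau=\ip\alpha\tau$. Lemma~\ref{L:inc}, \eqref{E:dd}, \eqref{E:q1} and \eqref{E:q2} give
\begin{subequations}
\begin{align}
f_0(m)&\ge\ip m{e_0(m)}\ge\ip m{\tau+\pi}\label{E:G1}\\
f_0(\alpha)-f_0(m)&=d(\alpha)-d(m)+f_{01}(\alpha)-f_{01}(m)\gtrsim\ip{\alpha-m}{\tau+\pi}\label{E:G2}\\
f_0(\beta)-f_0(m)&=d(\beta)-d(m)+f_{01}(\beta)-f_{01}(m)\lesssim\ip{\beta-m}\pi\label{E:G3}\\
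f_0(\gamma)-f_0(\alpha)&=d(\gamma)-d(\alpha)+f_{01}(\gamma)-f_{01}(\alpha)\lesssim\ip{\gamma-\alpha}\pi\label{E:G4}\\
f_{02}(\beta)&\ge f_{02}(m)\ge\ip mx\ge\ip\beta\tau\label{E:G5}\\
f_{02}(\gamma)&\ge f_{02}(\alpha)\ge f_{02}(m)+d'(\alpha)-d'(m)\gtrsim\ip\alpha\tau.\label{E:G6}
\end{align}
\end{subequations}
In \eqref{E:G2}, the vector $\alpha-m$ is supported on strong layers, where $\pi=e_{01}(\alpha)$. In \eqref{E:G3}, the vector $\beta-m$ is supported on weak layers, where $\pi=e_{01}(m)$.

Substituting \eqref{E:G1} and \eqref{E:G2} into \eqref{E:F1} gives $R_0\lesssim\ip\alpha\sigma$, which is \eqref{E:eb}. Substituting \eqref{E:G5} into \eqref{E:F2} gives \eqref{E:ec}. Adding \eqref{E:F1} to \eqref{E:F3} and using \eqref{E:G2}, \eqref{E:G3} and \eqref{E:G5} gives
\[
R_0+R_2\lesssim|\alpha|+\ip{\beta-\alpha}\pi-\ip\alpha\tau+R_{12}=\ip\alpha\sigma+\ip\beta\pi+R_{12}.
\]
Adding \eqref{E:F1} to \eqref{E:F4} and using \eqref{E:G4} and \eqref{E:G6} gives
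\[
R_0+R_2\lesssim|\alpha|+\ip{\gamma-\alpha}\pi-\ip\alpha\tau=\ip\alpha\sigma+\ip\gamma\pi.
\]
These two inequalities form \eqref{E:ed}. Passing to a subsequence along which $(\sigma,\tau,\pi)$ converges completes the proof.

\subsection{Converse Proof for Theorem \ref{T:gauss}}\label{S:pgc}

We use the following result of Goldfeld and Permuter \cite{GP}. For a Gaussian BC without cooperation, under the weak secrecy constraint $I(M_1;Y_2^n)=o(n)$, the capacity region is the union over $0\preceq K_1\preceq K_2\preceq K$ of
\begin{equation}\label{E:GP}
R_0\le\min_{j=1,2}\{\varphi_j(K)-\varphi_j(K_2)\},\quad
R_1\le\varphi_1(K_1)-\varphi_2(K_1),\quad
R_2\le\varphi_2(K_2)-\varphi_2(K_1).
\end{equation}

Fix a sequence of codes for an achievable tuple, and let $\eta>0$. We replace the link by an extra transmit antenna of unit power. Only Receiver~2 hears this antenna, through a separate Gaussian channel of capacity $R_{12}+2\eta$.

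By trying every value of $M_{12}$, Receiver~2 can form from $Y_2^n$ a list of at most $2^{nR_{12}}$ candidates for $(M_0,M_2)$. The list contains the true pair with probability tending to one. A suitable hash of $(M_0,M_2)$ of rate $R_{12}+\eta$ therefore identifies the pair, and the encoder sends this hash over the extra antenna.

The encoder also multiplies the extra codeword by an independent random sign. This only doubles the size of that codebook, and it makes the extra input uncorrelated with $X^n$. The augmented input thus obeys the constraint $K'=\operatorname{diag}(K,1)$. Weak secrecy holds by \eqref{E:leak}, since the extra output depends only on $(M_0,M_2)$ and independent randomness.

Hence \eqref{E:GP} holds for the augmented channel, with functions $\varphi_j'$ and some $0\preceq K_1'\preceq K_2'\preceq K'$. For any $0\preceq M'\preceq K'$ with upper-left $t\times t$ block $M$, we have
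\[
\varphi_1'(M')=\varphi_1(M),\qquad\varphi_2(M)\le\varphi_2'(M')\le\varphi_2(M)+R_{12}+2\eta,
\]
where the last step is Fischer's determinant inequality.

Let $K_1,K_2$ be the upper-left blocks of $K_1',K_2'$. Then \eqref{E:oa} and \eqref{E:ob} follow at once. Adding the bounds on $R_0$ and $R_2$ gives \eqref{E:oc} up to $2\eta$, for each $j$. Let $\eta\to0$ and use compactness. Finally, all three messages can be decoded from $(Y_1^n,Y_2^n)$, and Gaussian inputs maximize $I(X;Y_1,Y_2)$. This gives \eqref{E:od}.

\subsection{Direct Part of Theorem \ref{T:gauss}}\label{S:pgd}

Lemma~\ref{L:cont} in the Appendix shows that \eqref{E:inner} is achievable with the Gaussian auxiliaries below.

\textbf{A Description that Leaks Nothing:} Let $U_0$, $U_2$ and $X_1$ be independent zero-mean Gaussian vectors with covariances $K-K_2$, $K_2-K_1$ and $K_1$. For matrices $P$ and $L$ to be chosen, set
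\[
X=U_0+U_2+X_1,\qquad U_1=X_1+PU_2,\qquad\hY=L(Y_1-H_1U_0-GU_1)+N,
\]
where $N\sim\mathcal N(0,\nu I)$ is independent of everything else and $\nu>0$. By \eqref{E:innov},
\begin{equation}\label{E:key}
\hY=L\Sigma(Y_2-H_2U_0)+LG(I-P)U_2+LZ'+N.
\end{equation}
The term $LZ'+N$ is independent of $(U_0,U_1,U_2,Y_2)$. So $\hY$ is independent of $U_1$ given $(U_0,U_2,Y_2)$. It follows that
\begin{align}
\Gamma&=I(U_1;Y_1|U_0)-I(U_1;U_2)-\varphi_2(K_1),\label{E:Gam}\\
\Delta&=I(U_2;\hY|U_0,Y_2)+\omega,\qquad\omega=h(LZ'+N)-h(N).\label{E:Del}
\end{align}
Consequently,
\begin{equation}\label{E:gain}
I(U_2;Y_+|U_0)=\varphi_2(K_2)-\varphi_2(K_1)+\Delta-\omega.
\end{equation}
If $R_{12}=0$, we take $\hY$ constant, and these identities hold with $\Delta=\omega=0$.

\textbf{Proof of Part 1:} Fix $K_1,K_2$ in \eqref{E:O}. If the right-hand side of \eqref{E:oa} is zero, replace $K_1$ by $0$; no bound decreases. By continuity we may then replace $(K_1,K_2)$ by
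\[
\big((1-\epsilon)K_1,\ (1-\epsilon)K_2+\epsilon K\big)
\]
for a small $\epsilon>0$. Thus we may assume $K_2-K_1\succ0$.

Take the dirty-paper matrix $P=K_1H_1^\top(I+H_1K_1H_1^\top)^{-1}H_1$. It gives $I(U_1;Y_1|U_0)-I(U_1;U_2)=\varphi_1(K_1)$; see \cite{Costa} and \cite[Sec.~9.5]{EGK}. Hence $\Gamma=\varphi_1(K_1)-\varphi_2(K_1)$.

Take $L=c^\top$ for a noiseless direction $c$, so that $\omega=0$. The matrix $I-P=(I+K_1H_1^\top H_1)^{-1}$ is invertible, and $U_2$ has a nonsingular covariance given $(U_0,Y_2)$. Therefore
\[
v=\operatorname{Var}\big(c^\top G(I-P)U_2\,\big|\,U_0,Y_2\big)>0.
\]
By \eqref{E:key}, $\Delta=\frac12\log(1+v/\nu)$. Choose $\nu$ so that $\Delta=R_{12}$. Now \eqref{E:gain} and $I(U_0;Y_j)=\varphi_j(K)-\varphi_j(K_2)$ show that \eqref{E:oa}--\eqref{E:oc} imply \eqref{E:inner}.

\textbf{Proof of Part 2:} After a change of input coordinates, $K=I$. Put $A=H_1^\top H_1$ and $B=H_2^\top H_2$. Let $C_j=\varphi_j(I)$ and $C_*=\frac12\log|I+A+B|$.

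For $0\preceq K_1\preceq I$, we have
\[
\varphi_1(K_1)-\varphi_2(K_1)\le\tfrac12\log\frac{|I+K_1(A+B)|}{|I+K_1B|}\le C_*-C_2.
\]
Indeed, for $K_1\succ0$ the middle term equals $\frac12\log|I+(K_1^{-1}+B)^{-1}A|$, which increases with $K_1$. Thus every point of $\mathcal O$ satisfies
\begin{equation}\label{E:poly}
\begin{gathered}
R_1\le C_*-C_2,\qquad R_0+R_1\le C_1,\qquad R_0+R_2\le C_2+R_{12},\\
R_0+R_1+R_2\le\min\{C_{12},\ C_*+R_{12}\}.
\end{gathered}
\end{equation}

There is no noiseless direction. We can therefore whiten $Z'$ in \eqref{E:innov} and project onto the signal space. This gives a matrix $L$ with at most $t$ rows such that $LZ'\sim\mathcal N(0,I)$ and
\[
C_{12}=\tfrac12\log|I+B+E|,\qquad E=(LG)^\top LG.
\]
(If $G=0$, then $E=0$ and $\hY$ is constant.)

We now choose the auxiliaries, forgetting the matrices $K_1,K_2$ that placed the point in $\mathcal O$. Take $P=0$ and
\[
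K_2-K_1=\tfrac12(I+A)^{-1},\qquad
K_1=\begin{cases}\frac12(I+B)^{-1}&\text{if }R_1>2t,\\0&\text{otherwise.}\end{cases}
\]
Then $K_2\preceq I$. With $b=\frac t2\log\frac32$, we have $\varphi_1(K_2-K_1)\le b$ and $\varphi_2(K_1)\le b$.

Take $\nu=1$ if this gives $\Delta\le R_{12}$. Otherwise increase $\nu$ until $\Delta=R_{12}$, which is possible because $\Delta\to0$ as $\nu\to\infty$. In both cases $\omega\le t/2$. We will use the inequality $|I+\lambda M|\ge\lambda^t|I+M|$ for $0<\lambda\le1$ and $M$ a product of two positive semidefinite $t\times t$ matrices.

By \eqref{E:Gam}, $\Gamma=\varphi_1(K_2)-\varphi_1(K_2-K_1)-\varphi_2(K_1)$. If $R_1\le2t$, then $\Gamma=0$. If $R_1>2t$, then
\[
\Gamma\ge\varphi_1(K_1)-2b\ge C_*-C_2-\tfrac t2-2b>R_1-2t.
\]
In both cases the right-hand side of \eqref{E:ib} is
\[
C_1-\varphi_1(K_2-K_1)-\varphi_2(K_1)\ge C_1-2b.
\]
By \eqref{E:gain}, the right-hand side of \eqref{E:ic} is
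\[
C_2-\varphi_2(K_1)+R_{12}-\omega\ge C_2+R_{12}-b-\tfrac t2.
\]

It remains to bound \eqref{E:id}. The covariance of $H_2X_1+Z_2$ is at most $\frac32I$. If $\nu=1$, then \eqref{E:key} gives
\[
I(U_2;Y_+|U_0)\ge\tfrac12\log\Big|I+\tfrac12(I+A)^{-1}\big(\tfrac23B+\tfrac12E\big)\Big|\ge C_{12}-C_1-t.
\]
If instead $\Delta=R_{12}$, then \eqref{E:Del} gives
\[
I(U_2;Y_+|U_0)\ge\tfrac12\log\Big|I+\tfrac13(I+A)^{-1}B\Big|+R_{12}-\tfrac t2
\ge C_*-C_1+R_{12}-\tfrac t2\log6.
\]
So the right-hand side of \eqref{E:id} is at least $\min\{C_{12},C_*+R_{12}\}-2b-\frac t2\log6$. Note that $2b+\frac t2\log6=\frac t2\log\frac{27}2<2t$.

Comparing with \eqref{E:poly}, each right-hand side in \eqref{E:inner} is nonnegative and is at least the corresponding sum of the $R_j$ minus $2t$. Hence the rates $[R_j-2t]^+$ satisfy \eqref{E:inner}.

\section{Summary and Concluding Remarks}\label{S:sum}

The inner bound of \cite{GKPC} was enlarged by letting the cooperative receiver describe its output jointly with its decoded codeword. The new bound gives the strong secrecy-capacity region of parallel layered erasure BCs and of Gaussian BCs with a noiseless direction. It is within $2t$ bits per message for all other Gaussian BCs with $t$ transmit antennas. All of these results allow three messages and any link rate.

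The two families behave differently. On erasure channels, a layer that carries the confidential codeword is lost to Receiver~2, however large the link. On Gaussian channels with a noiseless direction, the confidential codeword can be cancelled from the forwarded signal, and the whole link remains useful.

We do not claim that $\RD=\CS$ in general. The exact region also remains open for the scalar Gaussian BC with independent noises, where the case $R_0=R_1=0$ is the Gaussian primitive relay channel.

\appendix[Gaussian Auxiliaries in the Inner Bound]

\begin{lemma}[Continuous Alphabets]\label{L:cont}
Consider a Gaussian BC. Let $U_0,U_1,U_2$ be zero-mean and jointly Gaussian, with $U_0$ independent of $(U_1,U_2)$ and $I(U_1;U_2)<\infty$. Let $X$ be a linear function of them with covariance at most $K$. Let $\hY$ be constant, or a linear function of $(U_0,U_1,Y_1)$ plus independent nonsingular Gaussian noise. Suppose that $\Gamma>0$ or that $U_1$ is constant. Then every tuple satisfying $R_{12}\ge\Delta$ and \eqref{E:inner} lies in $\CS$.
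\end{lemma}

\begin{IEEEproof}
\emph{Quantization.} Replace each $U_j$ by a finite-valued function $[U_j]$, using refining partitions with $[U_j]\to U_j$ in $L^2$. Form $X$ and $\hY$ from the quantized variables. Scale $X$ by a factor tending to one so that its covariance is strictly below $K$.

We have $I([U_1];[U_2])\to I(U_1;U_2)$. Every other term in \eqref{E:inner} is a difference of conditional differential entropies of vectors that contain independent nonsingular Gaussian noise. Such entropies are continuous under $L^2$ perturbation of the signal \cite{PW}, and they converge as the conditioning is refined. So all terms converge to their Gaussian values.

Next quantize $Y_1$, also where it enters $\hY$; the same continuity applies. Finally quantize $\hY$ and $Y_2$. At this stage all terms are combinations of conditional entropies of finite variables, and these converge under refinement. Take the quantization $[Y_2]$ so fine that also
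\begin{equation}\label{E:dini}
I\big(X,[Y_1];Y_2\,\big|\,[Y_2]\big)\le\eta
\end{equation}
for every PMF of $(X,[Y_1])$ on its finite alphabet, with $Y_2$ drawn from the fixed kernel of $Y_2$ given $(X,[Y_1])$. This is possible by Dini's theorem.

\emph{Input constraint.} Apply Theorem~\ref{T:inner} to blocks of $n_0$ letters of the quantized channel, with i.i.d.\ auxiliaries. Allow only input blocks whose empirical covariance is at most $K$, and replace any other block by zero. The probability of a replacement vanishes as $n_0\to\infty$, and so does its effect on the normalized information terms.

\emph{The unquantized eavesdropper.} We now have reliable codes, with rates arbitrarily close to the target, that are secret against $(M_{12},[Y_2]^n)$. By \eqref{E:dini} and memorylessness, revealing $Y_2^n$ adds at most
\[
I\big(X^n,[Y_1]^n;Y_2^n\,\big|\,[Y_2]^n\big)\le n\eta
\]
to the leakage. Put $O=(M_0,M_2,M_{12},Y_2^n)$. Fano's inequality gives $I(M_1;O)\le n\eta+o(n)$.

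Fix one such code with $n$ large, and treat it as a memoryless channel with input $(M_0,M_1,M_2)$. Use three independent uniform random codebooks of length $k$ on this channel, and decode each one separately. This loses $o(n)$ bits per block for each message.

Give each confidential message a subcode of $2^{kr}$ codewords, with $r$ slightly above $I(M_1;O)$, and send one of them at random. Let $\imath$ be the information density of $(M_1,O)$. The resolvability bound of \cite{Hayashi}, which follows from Jensen's inequality for any output alphabet, bounds the expected leakage by
\[
\mathbb E\log\Big(1+2^{\imath_1+\dots+\imath_k-kr}\Big)\le\frac{1}{\lambda\ln2}\Big(2^{-\lambda r}\,\mathbb E\,2^{\lambda\imath}\Big)^k,\qquad0<\lambda\le1,
\]
where $\imath_1,\dots,\imath_k$ are independent copies of $\imath$. Since $\imath\le nR_1$ and $\mathbb E\,\imath<r$, the right-hand side vanishes exponentially in $k$ for small $\lambda$. Thus some outer code is reliable and strongly secret, and it reduces $R_1$ by at most $\eta+o(1)$. Let $\eta\to0$.
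\end{IEEEproof}

\end{document}
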